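\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The existence of the Conley index for multivalued semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which multivalued semiflows on metric spaces, locally compact or not, have a Conley index. The cohomology of an index pair depends only on the invariant set, for a semiflow and for its products with single-valued ones, if and only if the solutions starting at each point form an acyclic set. In that case the index is invariant under continuation, satisfies the Morse equation and extends the indices of Rybakowski and Mrozek. On an ANR the homotopy form of Wa\.zewski's principle is equivalent to Aronszajn's $R_\delta$ property, and it yields a homotopy index.

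This answers a question of Moreira and Valero. A planar example shows that their hypotheses, which give isolating blocks, do not suffice for any index.

We apply the theory to a differential inclusion and to the three-dimensional Navier--Stokes equations. For the latter we obtain a homotopy index for Leray--Hopf solutions without assuming uniqueness or regularity.
\end{abstract}

\maketitle

\section{Introduction}

A large part of the qualitative theory of evolution equations looks for structures which survive a change in the model. Conley's index \cite{Conley} is one of the main tools for finding them. It attaches to an isolated invariant set the homotopy type of a suitable neighborhood with its exit set collapsed. The result does not depend on the neighborhood, is constant under continuation, and is trivial for the empty set. Rybakowski \cite{Ryb} extended the theory to semiflows on spaces which are not locally compact, and so made it available for partial differential equations.

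For many equations, uniqueness for the Cauchy problem is false or unknown, and one has to work with multivalued semiflows \cite{Ball,MeV}. Their attractors have been studied extensively, but index theory has only been developed in special situations. Mrozek \cite{Mrozek} defined a cohomological index for a class of multivalued flows on locally compact spaces. Indices for particular equations and inclusions in Euclidean and Hilbert spaces were obtained by approximation in \cite{KKL,IR,DK,DG}. Thieme \cite{Thieme} continued attractor-repeller decompositions of finite-dimensional inclusions. For abstract multivalued semiflows on metric spaces, Moreira and Valero \cite{MV} constructed isolating blocks under a lower semicontinuity condition, (K5) below. They asked whether one can go on to define an index, and how it would be related to the earlier ones.

In this paper we answer both questions. Under the hypotheses of \cite{MV} no index exists: within that class a source in the plane can be continued to the empty set (Proposition \ref{prop:example}). The right hypothesis concerns the topology of the set $\cR(x)$ of solutions starting at $x$. Our main result, Theorem \ref{thm:main}, says that \emph{the cohomological index is well defined for a multivalued semiflow and its products with single-valued semiflows if and only if every $\cR(x)$ is acyclic}. Neither local compactness nor lower semicontinuity is needed. The index has the usual properties, is computed by the blocks of \cite{MV}, and agrees with the indices of \cite{Ryb,Mrozek}. If the phase space is an ANR and the sets $\cR(x)$ are $R_\delta$, as in Aronszajn's theorem for ordinary differential equations \cite{Aron}, it is the cohomology of a homotopy index. The $R_\delta$ property is in turn equivalent to the homotopy form of Wa\.zewski's principle (Theorem \ref{thm:aron}).

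Two of our tools are classical: the shift on the space of solutions (see e.g. \cite{Sell}), and the Vietoris--Begle theorem, which has long been used to derive topological conclusions from acyclicity \cite{Gor,Mrozek,GQ}. The proof of continuation by nested pairs follows the pattern of \cite{Conley,Ryb}, but our pairs are open, which is what allows us to dispense with lower semicontinuity. The necessity of acyclicity is, to our knowledge, new even in finite dimensions.

We give two applications. We compute the index of the equilibria of the inclusion studied in \cite{MV}. We then show that the Leray--Hopf solutions of the three-dimensional Navier--Stokes equations fit into the theory once the recent history of the energy is included in the state. Their isolated invariant sets have a homotopy index, which equals that of every sufficiently large Galerkin system (Theorem \ref{thm:NS}).

\section{Basic definitions}

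Let $(X,d)$ be a metric space, with the convention $d(x,\emptyset)=\infty$. We give $C(\R^+,X)$ the topology of uniform convergence on compact sets and write $\theta_t\phi=\phi(t+\cdot)$. For $\cR\subset C(\R^+,X)$ put
\[
\cR(x)=\{\phi\in\cR:\phi(0)=x\},\qquad G(t,x)=\{\phi(t):\phi\in\cR(x)\}.
\]

\begin{definition}
We call $\cR$ a \emph{multivalued semiflow}, and its elements \emph{solutions}, if:
\begin{itemize}
\item[(K1)] $\cR(x)\ne\emptyset$ for every $x$;
\item[(K2)] $\theta_t\cR\subset\cR$ for every $t\ge0$;
\item[(K3)] if $\phi\in\cR$ and $\psi\in\cR(\phi(s))$, the curve equal to $\phi$ on $[0,s]$ and to $\psi(\cdot-s)$ afterwards belongs to $\cR$;
\item[(K4)] if $\phi_n\in\cR$ and $\phi_n(0)\to x$, a subsequence converges to an element of $\cR(x)$.
\end{itemize}
\end{definition}

If every $\cR(x)$ is a point, this is an ordinary continuous semiflow, and we call it \emph{single-valued}. An example is the translation $\cT$ on $\R$, with solutions $t\mapsto t_0+t$. The product of two multivalued semiflows consists of all pairs of solutions. Thus $\cR\times\cT$ is $\cR$ viewed in the extended phase space $X\times\R$.

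A \emph{family} is a collection $(\cR_\lambda)$ of multivalued semiflows on $X$, indexed by a metric space $\Lambda$, such that:
\begin{itemize}
\item[(KK4)] if $\lambda_n\to\lambda$, $\phi_n\in\cR_{\lambda_n}$ and $\phi_n(0)\to x$, a subsequence converges to an element of $\cR_\lambda(x)$.
\end{itemize}
The following condition will appear only in a counterexample.
\begin{itemize}
\item[(KK5)] If $\lambda_n\to\lambda$ and $x_n\to x$, every $\phi\in\cR_\lambda(x)$ is the limit along a subsequence of solutions $\phi_n\in\cR_{\lambda_n}(x_n)$.
\end{itemize}
For a constant family it is called (K5). A local form of (K5) is assumed in \cite{MV}.

A \emph{complete trajectory} is a map $\gamma:\R\to X$ with $\gamma(t+\cdot)|_{\R^+}\in\cR$ for all $t$. For a closed set $N$, let $A^+(N)$ be the set of initial points of solutions contained in $N$. Let $A^-(N)$ be the set of points $\gamma(0)$, where $\gamma$ is a complete trajectory with $\gamma((-\infty,0])\subset N$. By (K4), $A^+(N)$ is closed. By (K3), $\Inv N:=A^+(N)\cap A^-(N)$ is the union of the complete trajectories contained in $N$.

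\begin{definition}
A closed set $N$ is \emph{admissible} for a family if $\phi_n(t_n)$ has a convergent subsequence whenever $\lambda_n$ converges, $\phi_n\in\cR_{\lambda_n}$, $t_n\to\infty$ and $\phi_n([0,t_n])\subset N$. For one semiflow we use the constant family. If $N$ is admissible and $K=\Inv N\subset\Int N$, then $N$ is an \emph{isolating neighborhood} and $K$, which may be empty, is an \emph{isolated set}.
\end{definition}

Of the isolating blocks of \cite{MV,Ryb} we need only the following properties.

\begin{definition}
An isolating neighborhood $B$ is a \emph{block} if $\partial B$ is the disjoint union of a closed set $B^-$ and a set $B^i$ with these properties. Solutions starting in $B^-$ are outside $B$ for all small $t>0$. Solutions starting in $B^i$ are in $\Int B$ for all small $t>0$. A solution which is in $B^i$ at a positive time is outside $B$ immediately before that time.
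\end{definition}

For $U$ open and $\phi(0)\in U$ we put $t_U(\phi)=\sup\{t:\phi([0,t])\subset U\}$. A subset $Z$ of a set $Y$ is \emph{positively invariant in $Y$} if $\phi(t)\in Z$ for every solution with $\phi(0)\in Z$ and $\phi([0,t])\subset Y$.

We denote by $H^*$ Alexander--Spanier cohomology with coefficients in $\mathbb Z$ or in a fixed field. A space is \emph{acyclic} if its map to a point induces an isomorphism. An \emph{$R_\delta$-set} is the intersection of a decreasing sequence of compact absolute retracts. The hypotheses that we shall study are:
\begin{itemize}
\item[(A)] every $\cR(x)$ is acyclic;
\item[(A$^*$)] $X$ is an absolute neighborhood retract (ANR) and every $\cR(x)$ is an $R_\delta$-set.
\end{itemize}
Convex subsets of metrizable locally convex spaces are ANRs, and so are open subsets of ANRs. An ANR has the homotopy type of a CW complex, and on it $H^*$ agrees with singular cohomology. By the Arens--Eells theorem we may regard any $X$ as a closed subset of a normed space $\E$.

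For $Q\subset P$, let $C(P,Q)$ be $P$ with a cone attached along $Q$, pointed at the vertex. The vertex is an isolated point if $Q=\emptyset$. We use the following facts about metrizable spaces.
\begin{itemize}
\item[(T1)] A closed continuous surjection with compact acyclic fibers induces an isomorphism in $H^*$ (Vietoris--Begle, \cite[\S6.9]{Spanier}).
\item[(T2)] The cohomology of a compact pair is the direct limit of that of its open neighborhood pairs. For a closed pair, $H^*(Y,Y')\cong\widetilde H^*(Y/Y')$ \cite[\S6.6]{Spanier}.
\item[(T3)] If $Y=Y_1\cup Y_2$ with $Y_1,Y_2$ open, the inclusion $(Y_1,Y_1\cap Y_2)\subset(Y,Y_2)$ induces an isomorphism in $H^*$ and a pointed homotopy equivalence of cones \cite[Ch.~6]{Spanier}, \cite[\S4.2]{tD}.
\item[(T4)] A compact subset of an ANR is an $R_\delta$-set if and only if it is contractible in each of its neighborhoods \cite{Hyman}. Such sets are acyclic, so (A$^*$) implies (A). Both properties pass to limits of inverse sequences of compact spaces \cite{MS}.
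\item[(T5)] Consider an upper semicontinuous map with $R_\delta$ values from a compact polyhedron to an ANR. Every neighborhood of its graph contains the graph of a continuous map \cite{GGK}.
\end{itemize}

\section{Existence of the Conley index in the multivalued case}

We first construct the index under (A) or (A$^*$), and then prove the converse statements. Let $e:\cR\to X$ be the map $e(\phi)=\phi(0)$, and write $\widehat Z=e^{-1}(Z)$. By (K1) and (K4), $e$ is a closed surjection and preimages of compact sets are compact. Hence, under (A), (T1) and the five lemma give
\begin{equation}\label{eq:VB}
e^*:H^*(Y,Z)\xrightarrow{\ \cong\ }H^*(\widehat Y,\widehat Z)\qquad\text{for all }Z\subset Y\subset X.
\end{equation}

\subsection{The principle of Wa\.zewski}

\begin{definition}
Open sets $V\subset W$ form a \emph{Wa\.zewski pair} if $V$ is positively invariant in $W$ and every solution $\phi$ starting in $W$ meets $V$ at some time $t<t_W(\phi)$.
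\end{definition}

\begin{proposition}\label{prop:Waz}
Let $(W,V)$ be a Wa\.zewski pair. Under (A), $H^*(W,V)=0$. Under (A$^*$), the inclusion $V\subset W$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
For $\phi\in\widehat W$, the set $I(\phi)=\{t\in[0,t_W(\phi)):\phi(t)\in V\}$ is a nonempty interval. For each $t$, the set $\{\phi:t\in I(\phi)\}$ is open. A partition of unity therefore gives a continuous function $\tau$ on $\widehat W$ with $\tau(\phi)\in I(\phi)$. The homotopy $\theta_{s\tau(\phi)}\phi$, $0\le s\le1$, preserves $\widehat W$ and $\widehat V$ and ends in $\widehat V$. So $\widehat V\subset\widehat W$ is a homotopy equivalence, and \eqref{eq:VB} proves the first claim.

Assume (A$^*$). By Whitehead's theorem it suffices to deform any map $f:(\Delta,\partial\Delta)\to(W,V)$, where $\Delta$ is a disc of dimension $\ge0$, through maps of pairs to a map into $V$. Let $\varrho$ retract an open subset of $\E$ onto $X$, and put $W'=\varrho^{-1}(W)$, $V'=\varrho^{-1}(V)$. Extend $\tau$ from the compact set $e^{-1}f(\Delta)$ to a continuous nonnegative function on the ANR $C(\R^+,\E)$. The sets
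\[
O=\{\psi:\psi([0,\tau(\psi)])\subset W',\ \psi(\tau(\psi))\in V'\},\qquad O'=\{\psi:\psi([0,\tau(\psi)])\subset V'\}
\]
are open and contain $e^{-1}f(\Delta)$ and $e^{-1}f(\partial\Delta)$, respectively.

Apply (T5) to $z\mapsto\cR(f(z))$. We obtain a continuous $F:(\Delta,\partial\Delta)\to(O,O')$ such that the segment from $f(z)$ to $F(z)(0)$ lies in $W'$, and in $V'$ when $z\in\partial\Delta$. Follow this segment, then follow $F(z)$ up to time $\tau(F(z))$, and compose with $\varrho$. This is the required deformation.
\end{proof}

\subsection{Index pairs}

\begin{definition}
Let $N$ be an isolating neighborhood of $K$ and let $U$ be open, with $K\subset U\subset N$. An \emph{index pair} for $K$ in $U$ consists of open sets $Q\subset P\subset U$ such that:
\begin{itemize}
\item[i)] $P$ and $Q$ are positively invariant in $U$, and $K\subset P$;
\item[ii)] a solution $\phi$ starting in $P$ has $t_U(\phi)<\infty$ if and only if $\phi(t)\in Q$ for some $t<t_U(\phi)$.
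\end{itemize}
\end{definition}

In the next two lemmas $N$ is admissible for a family $(\cR_\lambda)$, and $A^\pm_\lambda$, $K_\lambda$ denote $A^\pm(N)$, $\Inv N$ for $\cR_\lambda$. The first lemma is a variant of \cite[Theorem I.4.5]{Ryb} and \cite[Proposition 3.1]{MV}.

\begin{lemma}\label{lem:limits}
Let $\lambda_n\to\lambda$, $\phi_n\in\cR_{\lambda_n}$ and $\phi_n([0,t_n])\subset N$.
\begin{itemize}
\item[(a)] If $t_n\to\infty$, a subsequence of $\phi_n(t_n)$ converges to a point of $A^-_\lambda$. If the $\phi_n$ never leave $N$, this point is in $K_\lambda$.
\item[(b)] The sets $A^-_\lambda$ and $K_\lambda$ are compact. Any neighborhoods of them contain $A^-_\mu$ and $K_\mu$, respectively, for $\mu$ near $\lambda$. If $\phi\in\cR_\lambda$ never leaves $N$, then $d(\phi(t),K_\lambda)\to0$ as $t\to\infty$.
\item[(c)] If $d(\phi_n(0),A^-_\lambda)\to0$, then $d(\phi_n(t_n),A^-_\lambda)\to0$.
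\item[(d)] If $d(\phi_n(0),A^-_\lambda)\to0$ and $d(\phi_n(t_n),K_\lambda)\to0$, then $d(\phi_n(0),K_\lambda)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By admissibility, $\phi_n(t_n-j)$ has a convergent subsequence for each $j\in\mathbb N$. By (KK4) and a diagonal argument, a subsequence of $\phi_n(t_n+\cdot)$ converges locally uniformly on $\R$ to a complete trajectory of $\cR_\lambda$. It lies in $N$ for $t\le0$, and for all $t$ if the $\phi_n$ never leave $N$.

(b) Any points $x_n\in A^-_{\lambda_n}$ can be written as $\phi_n(n)$ with $\phi_n([0,n])\subset N$. If $x_n\in K_{\lambda_n}$, we can take $\phi_n$ contained in $N$. All the claims now follow from (a).

(c), (d) It suffices to argue along a subsequence. So let $\phi_n\to\phi\in\cR_\lambda(x)$ with $x\in A^-_\lambda$, and $t_n\to t\in[0,\infty]$. If $t=\infty$, then (c) follows from (a), and $x\in A^+_\lambda$ gives (d). If $t<\infty$, then $\phi([0,t])\subset N$, and $\phi(t)\in A^-_\lambda$ by (K3). In case (d) we have $\phi(t)\in K_\lambda$, so $x\in A^+_\lambda$, again by (K3).
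\end{proof}

\begin{lemma}\label{lem:pairs}
Fix $\lambda_0$ and put $D_\delta=\{x:d(x,K_{\lambda_0})\le\delta\}$. Let $U\subset N$ be open and contain $D_{\delta_0}$, where $\delta_0>0$. For all $\lambda$ in a neighborhood $\Lambda_0$ of $\lambda_0$ we have $K_\lambda\subset U$, and there are index pairs $(P^i_\lambda,Q^i_\lambda)$, $1\le i\le4$, for $K_\lambda$ in $U$ such that $P^i_\lambda\setminus Q^i_\lambda\subset D_{\delta_0}$ and
\[
(P^i_\lambda,Q^i_\lambda)\subset(P^{i+1}_\mu,Q^{i+1}_\mu)\qquad\text{for all }\lambda,\mu\in\Lambda_0,\ 1\le i\le3.
\]
\end{lemma}

\begin{proof}
Put $A_\varepsilon=\{x:d(x,A^-_{\lambda_0})<\varepsilon\}$ and, for $x\in N$,
\[
\Gamma_\lambda(x)=\{\phi(t):\phi\in\cR_\lambda(x),\ t\ge0,\ \phi([0,t])\subset N\}.
\]
By Lemma \ref{lem:limits}(d) we can choose successively $\delta_0>\delta_1>\dots>\delta_4>0$, and $\Lambda_0$, so that for $\lambda\in\Lambda_0$
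\begin{equation}\label{eq:delta}
x\in N\cap A_{\delta_i},\quad\Gamma_\lambda(x)\cap D_{\delta_i}\ne\emptyset\quad\Longrightarrow\quad x\in D_{\delta_{i-1}}.
\end{equation}
By part (c) we can then choose $\delta_4=\varepsilon_4>\dots>\varepsilon_1>0$ and shrink $\Lambda_0$ so that
\begin{equation}\label{eq:eps}
x\in N\cap A_{\varepsilon_i}\quad\Longrightarrow\quad\Gamma_\lambda(x)\subset A_{\varepsilon_{i+1}}\qquad(i\le3).
\end{equation}
By part (b) we may also assume $A^-_\lambda\subset A_{\varepsilon_1}$ and $K_\lambda\subset\Int D_{\delta_4}$. Define
\[
P^i_\lambda=\{x\in U:\Gamma_\lambda(x)\subset A_{\varepsilon_i}\},\qquad Q^i_\lambda=\{x\in P^i_\lambda:\Gamma_\lambda(x)\cap D_{\delta_i}=\emptyset\}.
\]

We show that these sets are open. Let $x_n\to x\in U$ and let $y_n=\phi_n(t_n)\in\Gamma_\lambda(x_n)$. We may assume $\phi_n\to\phi$ and $t_n\to t\in[0,\infty]$. Suppose that $y_n\notin A_{\varepsilon_i}$ for all $n$. Then $t<\infty$ by Lemma \ref{lem:limits}(a), and $\phi(t)\in\Gamma_\lambda(x)\setminus A_{\varepsilon_i}$. Hence $P^i_\lambda$ is open. Suppose instead that $y_n\in D_{\delta_i}$ for all $n$. If $t<\infty$, then $\phi(t)\in D_{\delta_i}$. If $t=\infty$, then $\phi$ stays in $N$ and enters $D_{\delta_i}$ by Lemma \ref{lem:limits}(b). In both cases $\Gamma_\lambda(x)$ meets $D_{\delta_i}$. Hence $Q^i_\lambda$ is open.

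Both sets are positively invariant in $U$, because $y\in\Gamma_\lambda(x)$ implies $\Gamma_\lambda(y)\subset\Gamma_\lambda(x)$. For $x\in K_\lambda$ we have $\Gamma_\lambda(x)\subset A^-_\lambda$, so $K_\lambda\subset P^i_\lambda$. By \eqref{eq:delta},
\begin{equation}\label{eq:core}
P^i_\lambda\setminus Q^i_\lambda\subset D_{\delta_{i-1}}\subset D_{\delta_0}.
\end{equation}
A solution starting in $P^i_\lambda$ with $t_U(\phi)<\infty$ is outside the closed set $D_{\delta_0}$ just before $t_U(\phi)$, so it is then in $Q^i_\lambda$. A solution with $t_U(\phi)=\infty$ is eventually in $D_{\delta_i}$, so it never meets $Q^i_\lambda$. Thus we have index pairs.

Finally, $P^i_\lambda\subset U\cap A_{\varepsilon_i}\subset P^{i+1}_\mu$ by \eqref{eq:eps}. Since $Q^i_\lambda$ misses $D_{\delta_i}$, \eqref{eq:core} gives $Q^i_\lambda\subset Q^{i+1}_\mu$.
\end{proof}

Under (A), we call an inclusion of pairs an \emph{equivalence} if it induces an isomorphism in $H^*$. Under (A$^*$) we require in addition that it induce a pointed homotopy equivalence of cones.

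\begin{lemma}\label{lem:indep}
Assume (A) or (A$^*$). Every inclusion $(P,Q)\subset(P',Q')$ of index pairs in the same set $U$ is an equivalence. Any two index pairs for $K$ are joined by a finite chain of equivalences between index pairs.
\end{lemma}

\begin{proof}
Factor the inclusion as
\[
(P,Q)\subset(P,P\cap Q')\subset(P\cup Q',Q')\subset(P',Q').
\]
A solution starting in $P\cap Q'$ leaves $U$, and so meets $Q$ first. Hence $(P\cap Q',Q)$ is a Wa\.zewski pair. A solution starting in $P'$ either meets $Q'$ before leaving $U$, or stays in $U$ and approaches $K\subset P$. Hence $(P',P\cup Q')$ is a Wa\.zewski pair. By Proposition \ref{prop:Waz} the outer inclusions are equivalences. The middle one is an equivalence by (T3).

The intersection of two index pairs in $U$ is an index pair in $U$, which proves the second claim for a fixed $U$. Any two choices of $U$ contain a third, so it remains to compare $U$ with an open $U'$ such that $K\subset U'\subset U$. Lemma \ref{lem:pairs} gives an index pair in $U$ with $P\setminus Q\subset D_{\delta_0}\subset U'$. Then $(P\cap U',Q\cap U')$ is an index pair in $U'$, because a solution is outside $D_{\delta_0}$ just before it leaves $U'$. Since $P=(P\cap U')\cup Q$, its inclusion in $(P,Q)$ is an equivalence by (T3).
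\end{proof}

\subsection{The index and its properties}

\begin{theorem}\label{thm:index}
Every isolated set $K$ has an index pair $(P,Q)$. Under (A), the graded module
\[
CH^*(K):=H^*(P,Q)
\]
depends up to isomorphism only on $\cR$ and $K$. Under (A$^*$), so does the pointed homotopy type $h(K)$ of $C(P,Q)$. These indices have the following properties.
\begin{itemize}
\item[i)] They are trivial if $K=\emptyset$.
\item[ii)] Let $N$ be admissible for a family whose members satisfy (A), respectively (A$^*$). The set of $\lambda$ for which $N$ is isolating is open, and $CH^*(K_\lambda)$, respectively $h(K_\lambda)$, is locally constant on it.
\end{itemize}
\end{theorem}

\begin{proof}
Existence and independence are Lemmas \ref{lem:pairs} and \ref{lem:indep}. For i), use the pair $(\emptyset,\emptyset)$. For ii), apply Lemma \ref{lem:pairs} with $U=\Int N$ and consider the inclusions
\[
(P^1_\lambda,Q^1_\lambda)\xrightarrow{a}(P^2_{\lambda_0},Q^2_{\lambda_0})\xrightarrow{b}(P^3_\lambda,Q^3_\lambda)\xrightarrow{c}(P^4_{\lambda_0},Q^4_{\lambda_0}).
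\]
By Lemma \ref{lem:indep}, $ba$ and $cb$ are equivalences. So the map induced by $b$ has a right and a left inverse, and $b$ is an equivalence.
\end{proof}

A \emph{closed index pair} in $N$ consists of closed sets $N_1,N_2$, positively invariant in $N$, such that $K\subset\Int(N_1\setminus N_2)$ and every solution from $N_1$ which leaves $N$ reaches $N_2$ without having left $N$. In the single-valued case, Rybakowski's index is the homotopy type of $N_1/(N_1\cap N_2)$ for any such pair \cite[Ch.~I]{Ryb}. Mrozek's index is the cohomology of certain compact pairs of this kind.

\begin{proposition}\label{prop:blocks}
Assume (A) and let $K$ be an isolated set.
\begin{itemize}
\item[i)] $CH^*(K)\cong H^*(B,B^-)$ for every block $B$ of $K$.
\item[ii)] If $\cR$ is single-valued, $CH^*(K)$ is the reduced cohomology of Rybakowski's index. If moreover $X$ is an ANR, $h(K)$ is that index.
\item[iii)] $CH^*(K)\cong H^*(N_1,N_1\cap N_2)$ for every closed index pair. In particular $CH^*$ agrees with Mrozek's index whenever both are defined.
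\end{itemize}
\end{proposition}

\begin{proof}
i) Put $U=\Int B$, $B_0=B\setminus B^-$ and $A^+=A^+(B)$. For $\phi\in\widehat B$ let $\sigma(\phi)\in[0,\infty]$ be the first time at which $\phi$ is in $B^-$. Then $\phi(t)\in U$ for $0<t<\sigma(\phi)$. The function $\sigma$ is lower semicontinuous because $B^-$ is closed. It is upper semicontinuous because $\phi$ leaves the closed set $B$ immediately after $\sigma(\phi)$. The set $B\setminus A^+$ is open and positively invariant in $B$, and it contains $B^-$. It follows that $(U,U\setminus A^+)$ is an index pair in $U$.

Consider the inclusions
\begin{equation}\label{eq:chain}
(B,B^-)\subset(B,B\setminus A^+)\supset(B_0,B_0\setminus A^+)\supset(U,U\setminus A^+).
\end{equation}
The middle one is covered by (T3). After taking preimages under $e$, the first and the last are homotopy equivalences on each member of the pair. For the first, use the homotopy $\theta_{s\sigma(\phi)}\phi$ on $e^{-1}(B\setminus A^+)$. For the last, use $\theta_{s\min\{1,\sigma(\phi)/2\}}\phi$. Now apply \eqref{eq:VB}.

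ii) We may assume $K\neq\emptyset$. By \cite[Ch.~I]{Ryb}, there is a block $B$, the inclusion $B^-\subset B$ is a cofibration, and the index is $B/B^-\simeq C(B,B^-)$. Since $e$ is now a homeomorphism, the inclusions \eqref{eq:chain} induce homotopy equivalences of cones.

iii) The shift $\theta$ is a single-valued semiflow on the metrizable space $\cR$. By (K4), $\widehat N$ is admissible for it. This set isolates
\[
\widetilde K=\{\gamma|_{\R^+}:\gamma\text{ is a complete trajectory in }K\}.
\]
Preimages under $e$ of index pairs for $K$, open or closed, are index pairs of the same kind for $\widetilde K$. By \eqref{eq:VB},
\begin{equation}\label{eq:shift}
CH^*(K)\cong CH^*(\widetilde K).
\end{equation}
By ii) and (T2), the right side is $H^*(\widehat N_1,\widehat N_1\cap\widehat N_2)$. Apply \eqref{eq:VB} once more.
\end{proof}

A \emph{Morse decomposition} of $K$ consists of disjoint compact sets $M_j=\Inv M_j\subset K$, $1\le j\le m$, with the following property. Every complete trajectory in $K$ either lies in one $M_j$, or tends to $M_j$ as $t\to-\infty$ and to $M_i$ as $t\to+\infty$ for some $i<j$. Each $M_j$ is then isolated by any closed neighborhood in $N$ which misses the others. Put $p(t,K)=\sum_k\operatorname{rank}CH^k(K)\,t^k$.

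\begin{corollary}\label{cor:Morse}
Under (A), every Morse decomposition satisfies
\[
\sum_{j=1}^mp(t,M_j)=p(t,K)+(1+t)q(t)
\]
for a formal series $q$ with coefficients in $\{0,1,\dots,\infty\}$.
\end{corollary}

\begin{proof}
The complete orbits of $\theta$ in $\widetilde K$ are the maps $t\mapsto\gamma(t+\cdot)|_{\R^+}$, with $\gamma$ a complete trajectory in $K$. If $\gamma$ tends to $M_j$ in one time direction, the corresponding limit set of this orbit lies in $\widetilde M_j$. So the $\widetilde M_j$ form a Morse decomposition of $\widetilde K$. For single-valued semiflows the formula is the theorem of Rybakowski and Zehnder \cite{RZ}. Now use \eqref{eq:shift}.
\end{proof}

\subsection{Necessity of the hypotheses}

For $x\in X$ and $\ell>0$, consider the truncated funnel and its end section,
\[
F_\ell(x)=\{(\phi(t),t):\phi\in\cR(x),\ 0\le t\le\ell\},\qquad F'_\ell(x)=G(\ell,x)\times\{\ell\}.
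\]
Both are compact subsets of $X\times\R$.

\begin{lemma}\label{lem:funnel}
The pair $(F_\ell(x),F'_\ell(x))$ has arbitrarily small neighborhood pairs which are, for $\cR\times\cT$, both Wa\.zewski pairs and index pairs for the empty set.
\end{lemma}

\begin{proof}
Let $(O,O')$ be an open neighborhood pair. By compactness of $\cR(x)$ there is $\eta\in(0,\ell)$ with $F_{\ell+\eta}(x)\cap\{t\ge\ell-\eta\}\subset O'$. The open set $O''=O'\cup(O\cap\{t<\ell-\eta\})$ contains $F_{\ell+\eta}(x)$. Put $U=X\times(-1,\ell+\eta)$. Solutions spend a bounded time in its closure, which is therefore an isolating neighborhood of the empty set. Define
\[
P=\{(y,t)\in U:(\phi(s),t+s)\in O''\text{ for all }\phi\in\cR(y),\ 0\le s\le\ell+\eta-t\}
\]
and $Q=P\cap\{t>\ell-\eta\}$. These sets are open by (K4). By (K3) they are positively invariant in $U$ and contain $F_\ell(x)$ and $F'_\ell(x)$, respectively. Every solution from $P$ meets $Q$ and then leaves $U$. Finally, $(P,Q)\subset(O,O')$.
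\end{proof}

A funnel records only which points can be reached. To recover the topology of the set of solutions from it, we approximate solutions by polygons. Fix $\ell>0$. For a continuous map $g$ from a compact metric space $Z$ to $X$, let
\[
Z_m=\{(z,y_1,\dots,y_m):y_1\in G(\ell,g(z)),\ y_{j+1}\in G(\ell,y_j)\}.
\]
This space is compact by (K4), and its projection $p:Z_m\to Z$ is onto.

\begin{lemma}\label{lem:transfer}
Suppose that $H^*(F_\ell(y),F'_\ell(y))=0$ for all $y\in X$. Then there are homomorphisms $\tr:H^*(Z_m)\to H^*(Z)$ with $\tr\circ p^*=\mathrm{id}$. They are natural with respect to continuous maps $Z'\to Z$ which commute with the given maps to $X$.
\end{lemma}

\begin{proof}
Since $Z_{m+1}=(Z_m)_1$, where $Z_m$ is mapped to $X$ by its last coordinate, it suffices to treat $m=1$ and compose. Consider the compact space
\[
Y=\{(z,y,t):(y,t)\in F_\ell(g(z))\}.
\]
Let $i_0:Z\to Y$ and $i_1:Z_1\to Y$ be the embeddings onto the levels $t=0$ and $t=\ell$.

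Collapse each fiber of $p:Z_1\to Z$ in $Y$ to a point. The result is a compact metrizable space $Y'$ containing a copy of $Z$. The projection $Y'\to Z$ is a retraction onto this copy, and its fibers $F_\ell(g(z))/F'_\ell(g(z))$ are acyclic. By (T1), $H^*(Y',Z)=0$. As $Y'/Z=Y/Z_1$, (T2) shows that $i_1^*$ is an isomorphism.

Put $\tr=i_0^*(i_1^*)^{-1}$. Naturality is clear. The projection $\bar p:Y\to Z$ satisfies $\bar p\,i_1=p$ and $\bar p\,i_0=\mathrm{id}$, so $\tr\circ p^*=\mathrm{id}$.
\end{proof}

Now fix $x\in X$ and $T>0$. Let $S\subset C([0,T],\E)$ be the compact set of restrictions of the elements of $\cR(x)$. Take
\[
Z=S\times[0,T],\qquad g(\phi,s)=\phi(s),\qquad\ell=T/m.
\]
Define a continuous map $\Phi:Z\times X^m\to C([0,T],\E)$ as follows. The curve $\Phi(\phi,s,y_1,\dots,y_m)$ equals $\phi$ on $[0,s]$. On $[s,T]$ it follows the polygon which takes the values $\phi(s),y_1,\dots,y_m$ at the times $s,s+\ell,\dots,s+m\ell$. Thus
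\begin{equation}\label{eq:ends}
\Phi(\phi,T,y)=\phi,\qquad\Phi(\phi,0,y)\text{ does not depend on }\phi.
\end{equation}

\begin{lemma}\label{lem:polygon}
Every neighborhood $O$ of $S$ contains $\Phi(Z_m)$ for all large $m$.
\end{lemma}

\begin{proof}
Let $(\phi,s,y)\in Z_m$. By (K3) there is $\psi\in\cR(x)$ which equals $\phi$ on $[0,s]$ and satisfies $\psi(s+j\ell)=y_j$. The distance from $\Phi(\phi,s,y)$ to $\psi|_{[0,T]}$ is at most the value at $T/m$ of a common modulus of continuity of the compact set $\cR(x)$ on $[0,2T]$.
\end{proof}

\begin{theorem}\label{thm:main}
For a multivalued semiflow $\cR$ on a metric space, the following are equivalent.
\begin{itemize}
\item[i)] Every $\cR(x)$ is acyclic.
\item[ii)] For every single-valued semiflow $\pi$, any two index pairs for the same isolated set of $\cR\times\pi$ have isomorphic cohomology.
\item[iii)] Statement ii) holds for $\pi=\cT$.
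\item[iv)] $H^*(W,V)=0$ for every Wa\.zewski pair of $\cR\times\cT$.
\item[v)] $H^*(F_\ell(x),F'_\ell(x))=0$ for all $x\in X$ and $\ell>0$.
\end{itemize}
If $X$ is an ANR and the coefficients are $\mathbb Z$, they are also equivalent to:
\begin{itemize}
\item[vi)] For every single-valued semiflow $\pi$ on an ANR, the stable homotopy type of $C(P,Q)$ is the same for all index pairs $(P,Q)$ of a given isolated set of $\cR\times\pi$.
\end{itemize}
\end{theorem}

\begin{proof}
The solution sets of $\cR\times\pi$ are homeomorphic to those of $\cR$. So i) implies ii) by Theorem \ref{thm:index}, and iv) by Proposition \ref{prop:Waz}. Clearly ii) implies iii). Under iii) or iv), the pairs in Lemma \ref{lem:funnel} have zero cohomology; for iii), compare them with $(\emptyset,\emptyset)$. Then (T2) gives v).

We prove that v) implies i). The space $\cR(x)$ is the inverse limit of the sets $S$ for $T=1,2,\dots$, so it suffices to show that $S$ is acyclic. By (T2), any class in $H^*(S)$ is the restriction of a class $c\in H^*(O)$, where $O$ is an open neighborhood of $S$. Choose $m$ with $\Phi(Z_m)\subset O$ and put
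\[
a=\tr\big((\Phi|_{Z_m})^*c\big)\in H^*(S\times[0,T]).
\]
By naturality, the restriction of $a$ to $Z^s=S\times\{s\}$ is the transfer of the restriction of $\Phi^*c$ to $(Z^s)_m$. We compute it at the two ends using \eqref{eq:ends}.

For $s=T$, the map $\Phi$ is the projection onto $S$. Hence
\[
a|_{Z^T}=\tr p^*(c|_S)=c|_S.
\]
For $s=0$, the map $g$ is constant and equal to $x$, and $\Phi$ factors through the map $(Z^0)_m\to\{x\}_m$ induced by $Z^0\to\{x\}$. By naturality again, $a|_{Z^0}$ is pulled back from a point.

The two restrictions agree by homotopy invariance. So every class in $H^*(S)$ comes from a point, and i) follows.

Finally, let $X$ be an ANR and take integer coefficients. Statement vi) implies iii). Under i), the inclusions in Lemma \ref{lem:indep} induce isomorphisms in integral singular cohomology, hence in integral homology \cite[Proposition 3F.12]{Hatcher}. By Whitehead's theorem the maps of cones become homotopy equivalences after two suspensions. This gives vi).
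\end{proof}

The same construction gives a converse to the homotopy statement in Proposition \ref{prop:Waz}.

\begin{theorem}\label{thm:aron}
Let $X$ be an ANR. Then every $\cR(x)$ is an $R_\delta$-set if and only if $V\subset W$ is a homotopy equivalence for every Wa\.zewski pair of $\cR\times\cT$.
\end{theorem}

\begin{proof}
One implication is Proposition \ref{prop:Waz}. For the other, we first prove the following claim. \emph{Given a compact $C\subset X$ and $\ell,\varepsilon>0$, there is a continuous $f:C\to X$ such that for each $y\in C$ some $y'$ satisfies $d(y,y')<\varepsilon$ and $d(f(y),G(\ell,y'))<\varepsilon$.}

Since $X$ is an ANR, there are a compact polyhedron $\Delta$, of some dimension $n$, and maps $j:C\to\Delta$, $k:\Delta\to X$ with $d(kj(y),y)<\varepsilon/2$. For $z\in\Delta$, let $O_r(z)$ be the pair formed by the open $r$-neighborhoods of
\[
\bigcup_{d(z',z)\le r}F_\ell(k(z'))\qquad\text{and}\qquad\bigcup_{d(z',z)\le r}F'_\ell(k(z')).
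\]
Given $r>0$ and $z_0\in\Delta$, Lemma \ref{lem:funnel} and (K4) give $\rho\in(0,r/2)$ and a Wa\.zewski pair lying between $O_{2\rho}(z_0)$ and $O_{r/2}(z_0)$. It lies between $O_\rho(z)$ and $O_r(z)$ whenever $d(z,z_0)<\rho$. By compactness there is $r'\in(0,r)$ such that, for every $z$, some Wa\.zewski pair lies between $O_{r'}(z)$ and $O_r(z)$.

Take $r_n$ small and define $r_{i-1}=r_i'/2$ for $i=n,\dots,0$. Triangulate $\Delta$ with mesh less than $r_{-1}$. We construct $\Psi:\Delta\times[0,1]\to X\times\R$ with $\Psi(z,0)=(k(z),0)$ which maps $(\sigma\times[0,1],\sigma\times\{1\})$ into $O_{r_i}(z_\sigma)$, for each $i$-simplex $\sigma$ with barycenter $z_\sigma$. Suppose this has been done for the proper faces of $\sigma$. Then $\Psi$ maps the disc $\sigma\times\{0\}\cup\partial\sigma\times[0,1]$, paired with its boundary, into $O_{2r_{i-1}}(z_\sigma)$. This pair lies in a Wa\.zewski pair $(W,V)\subset O_{r_i}(z_\sigma)$. By hypothesis the disc can be deformed in $W$ into $V$ with its boundary fixed, and this deformation extends $\Psi$ over $\sigma\times[0,1]$. If $r_n$ is small enough, the $X$-component of $\Psi(j(y),1)$ is the map $f(y)$ of the claim.

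Now let $O$ be an open neighborhood of $S$ and fix $m$ as in Lemma \ref{lem:polygon}. Apply the claim with $\ell=T/m$ to obtain $f_1$ on $g(Z)$, then $f_2$ on $f_1g(Z)$, and so on. Put
\[
\xi(z)=(z,f_1g(z),f_2f_1g(z),\dots,f_m\cdots f_1g(z)).
\]
By (K4), any sequence of such points with $\varepsilon\to0$ has a subsequence converging to a point of $Z_m$. So $\Phi\xi$ maps $Z=S\times[0,T]$ into $O$ when $\varepsilon$ is small. By \eqref{eq:ends} it is a homotopy from a constant map to the inclusion $S\subset O$. By (T4), $S$ and $\cR(x)$ are $R_\delta$-sets.
\end{proof}

Theorem \ref{thm:main} concerns index pairs. The next result shows that a different definition would not remove the obstruction. Suppose that (A) fails, and choose $x,\ell$ with $H^*(F_\ell(x),F'_\ell(x))\ne0$. Let $Y_0=F_\ell(x)/F'_\ell(x)$, and let $Y$ be $Y_0$ with a ray $\{\rho\ge0\}$ attached at the collapsed point. For $\lambda\in[0,1]$, let $\mathcal S_\lambda$ be the semiflow on $Y$ which runs through the funnel along the solutions of $\cR$ at speed $\lambda$, and obeys $\rho'=\rho+\lambda$ on the ray.

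\begin{proposition}\label{prop:collapse}
The $\mathcal S_\lambda$ form a family with a common compact isolating neighborhood $N$. The semiflow $\mathcal S_0$ is single-valued and its classical index in $N$ is nontrivial, whereas $\Inv N=\emptyset$ for $\lambda>0$.
\end{proposition}

\begin{proof}
A solution starting in $Y_0$ is determined by a point $(\lambda,t,\psi)$ of the compact set $[0,1]\times[0,\ell]\times\cR(x)$. At time $s$ it is the class of $(\psi(t+\lambda s),t+\lambda s)$ as long as $t+\lambda s\le\ell$. If it enters the ray at time $s_0$, it continues as $\rho=\lambda(e^{s-s_0}-1)$. It depends continuously on $(\lambda,t,\psi)$, which gives (KK4). Properties (K1)--(K3) are inherited from $\cR$.

The set $N=Y_0\cup\{\rho\le1\}$ is a block with $N^-=\{\rho=1\}$. For $\lambda=0$ the cohomology of the index is $H^*(N,N^-)\cong\widetilde H^*(Y_0)\ne0$. For $\lambda>0$ every solution leaves $N$.
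\end{proof}

\section{Examples for condition (A)}

We give a counterexample which separates (A) from (K5), and a criterion which verifies (A$^*$) in applications.

\subsection{A planar semiflow with blocks and no index}

For $\lambda\in[0,1]$ consider, in polar coordinates $z=re^{i\alpha}$,
\[
r'=(r+\lambda)(1-r),\qquad|r\alpha'|\le\lambda.
\]
Precisely, $\cR_\lambda$ consists of the locally Lipschitz curves $z:\R^+\to\mathbb C$ such that $r=|z|$ solves the first equation and $|z'|^2\le(r')^2+\lambda^2$ almost everywhere. Thus $\cR_0$ is the semiflow of $z'=z(1-|z|)$.

\begin{proposition}\label{prop:example}
The $\cR_\lambda$ form a family satisfying (KK5), so each of them satisfies (K1)--(K5).
\begin{itemize}
\item[i)] For $\lambda>0$, the unit circle has two blocks with different $H^*(B,B^-)$.
\item[ii)] The disc $\{r\le1/2\}$ is a block for every $\lambda$. It isolates a hyperbolic source for $\lambda=0$, and the empty set for $\lambda>0$.
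\end{itemize}
Hence no index on the class (K1)--(K5) extends the classical one, is trivial on the empty set and is invariant under continuation.
\end{proposition}

\begin{proof}
Radial motion gives (K1), and (K2), (K3) are clear. The Arzel\`a--Ascoli theorem gives (KK4), since the bound $|z(t)-z(s)|\le\int_s^t((r')^2+\lambda^2)^{1/2}$ passes to the limit.

For (KK5), let $z\in\cR_\lambda$, $\lambda_n\to\lambda$ and $x_n\to z(0)$. If $\lambda=0$, use (KK4) and uniqueness. Let $\lambda>0$. The radii $r_n$ are determined and converge to $r$. For $t>0$ write $r\alpha'=\lambda a(t)$ with $|a|\le1$. If $z(0)\ne0$, take $r_n\alpha_n'=\lambda_na$. If $z(0)=0$, then $r(t)=O(t)$, so $\int_0^\delta\lambda_n/r_n\,dt\to\infty$ for each $\delta>0$. For large $n$ we can therefore steer the angle to $\alpha(\delta)$ at time $\delta$, and take $r_n\alpha_n'=\lambda_na$ afterwards. These solutions converge to $z$ locally uniformly on $[\delta,\infty)$, and are within $r_n(\delta)+r(\delta)$ of $z$ on $[0,\delta]$. A diagonal choice proves (KK5).

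For $\lambda>0$, the only nonnegative solution of the radial equation on all of $\R$ is $r\equiv1$. So the disc $\{r\le2\}$ and the annulus $\{1/2\le r\le2\}$ both isolate the unit circle. Both have empty exit sets, which proves i). Since $r'>0$ at $r=1/2$, ii) follows as well.
\end{proof}

\subsection{Limits of single-valued semiflows}

The following is an abstract form of the usual proof of theorems of Aronszajn type \cite{Aron,Gor}. It does not require every solution to be a limit of approximate ones.

\begin{proposition}\label{prop:limit}
Let $(\cR_n)_{n\in\mathbb N\cup\{\infty\}}$ be a family in which $\cR_n$ is single-valued for finite $n$. Then every $\cR_\infty(x)$ is an $R_\delta$-set.
\end{proposition}

\begin{proof}
For $\phi\in\cR_\infty(x)$ and $s\in[0,\infty]$, let $J_n(\phi,s)$ be the curve which follows $\phi$ up to time $s$ and $\cR_n$ afterwards. This is a homotopy in $C(\R^+,\E)$ from a constant map to the inclusion of $\cR_\infty(x)$. Let $n\to\infty$, $\phi_n\to\phi$ and $s_n\to s$. If $s=\infty$, then $J_n(\phi_n,s_n)\to\phi$. If $s<\infty$, a subsequence converges to an element of $\cR_\infty(x)$ by (KK4) and (K3). Hence the image of $J_n$ lies in any given neighborhood of $\cR_\infty(x)$ for large $n$, and (T4) applies.
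\end{proof}

\section{Applications}

\subsection{A differential inclusion}

Let $0\le\omega<\pi^2$, and let $H_0(u)=\operatorname{sign}u$ for $u\ne0$ and $H_0(0)=[-1,1]$. The strong solutions of
\begin{equation}\label{eq:incl}
u_t-u_{xx}\in H_0(u)+\omega u\quad\text{on }(0,1),\qquad u(t,0)=u(t,1)=0,
\end{equation}
form a multivalued semiflow $\cR_\infty$ on $L^2(0,1)$. Its nonzero equilibria are $v_k^\pm=\pm v_k$, $k\ge1$, where $v_k$ is the extension by odd reflections of the positive Dirichlet solution of $-v''=1+\omega v$ on $(0,1/k)$. Each of them is isolated and has a block \cite{ARV,MV}. We can now say what these blocks compute.

\begin{theorem}
Problem \eqref{eq:incl} satisfies (A$^*$), and $h(\{v_k^\pm\})$ is the pointed sphere $S^{k-1}$. Hence $H^*(B,B^-)\cong\widetilde H^*(S^{k-1})$ for every block $B$ of $v_k^\pm$.
\end{theorem}

\begin{proof}
Let $\cR_n$ be the semiflow with nonlinearity $f_n(u)=\tanh(nu)+\omega u$. All solutions of all the $\cR_n$ satisfy $u_t-u_{xx}-\omega u=g$ with $|g|\le1$. Since the heat semigroup is compact, bounded closed sets are admissible for the family. For the same reason, solutions with convergent initial data have a convergent subsequence, along which the functions $g$ converge weakly. If $n\to\infty$, their limit equals $\operatorname{sign}u$ almost everywhere on $\{u\ne0\}$. This gives (KK4), and Proposition \ref{prop:limit} gives (A$^*$).

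Let $N$ be a ball isolating $v_k$, and let $K_n$ be $\Inv N$ for $\cR_n$. By Lemma \ref{lem:limits}(b), any equilibria in $K_n$ converge to $v_k$ in $L^2$, hence in $C^1$. For large $n$ they are thus odd reflections of positive solutions on $(0,1/k)$. Since $f_n(s)/s$ decreases strictly from $n+\omega$ to $\omega$ on $s>0$, such a solution exists for large $n$ and is unique \cite{BO}. It increases with $n$ and tends to $v_k$. So $N$ contains exactly one equilibrium $w$, and $K_n=\{w\}$ because $\cR_n$ is a gradient system.

The function $w$ is the $k$th Dirichlet eigenfunction of $-\partial_x^2-f_n(w)/w$, with eigenvalue $0$. Since $f_n'(s)<f_n(s)/s$ for $s\ne0$, the $k$th eigenvalue of $-\partial_x^2-f_n'(w)$ is positive. The function $w'$ solves the linearized equation and has $k$ interior zeros, so the first $k-1$ eigenvalues are negative.

Deform $f_n$ linearly to its linearization at $w$. Along this deformation, complete trajectories close to $w$ in $L^2$ are close to it in $L^\infty$, hence equal to $w$ by hyperbolicity. The linear semiflow has index $S^{k-1}$ \cite[Ch.~I]{Ryb}. Theorem \ref{thm:index} and the symmetry $u\mapsto-u$ finish the proof.
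\end{proof}

\subsection{The Navier--Stokes equations: previous results}

Let $\Omega\subset\R^3$ be a bounded smooth domain. Let $H$ and $V$ be the usual spaces of solenoidal fields for the no-slip condition, with norms $|\cdot|$ and $\|\cdot\|$. Let $A$ be the Stokes operator, $\mu_1$ its first eigenvalue, and $\Pi_n$ the projection onto its first $n$ eigenfunctions. For $\nu>0$ and $f\in H$ consider
\begin{equation}\label{eq:NS}
u'+\nu Au+\sB(u,u)=f.
\end{equation}
A \emph{Leray--Hopf solution} on an open interval $I$ is a weakly continuous function $u:I\to H$ in $L^2_{loc}(I;V)$ which satisfies, in the sense of distributions, \eqref{eq:NS} and
\begin{equation}\label{eq:energy}
(|u|^2)'+2\nu\|u\|^2\le2(f,u).
\end{equation}
We refer to \cite{Temam,FMRT} for the standard theory. The ranges of the bounded Leray--Hopf solutions on $\R$ form the \emph{weak global attractor} $\mathcal A_w$, which lies in the ball $|v|\le|f|/(\nu\mu_1)$. Weak connectedness of attainability sets and of the attractor was studied in \cite{KV}.

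These solutions are not known to satisfy (K3) and (K4) together in $H$. Concatenation requires the energy inequality from the initial time, and this inequality need not survive weak limits. Energy has been used as an extra state variable to restore the semigroup property in \cite{BFH}, but it may jump in time. We use its history, which varies continuously in $L^1$.

\subsection{The index for Leray--Hopf solutions}

Fix $R>|f|/(\nu\mu_1)$ and $c>2R|f|$. Let $H_R$ be the closed ball of radius $R$ in $H$ with the weak topology, which is induced by the norm of $V'$. Define
\[
X=\{(v,\eta)\in H_R\times L^1(-1,0):0\le\eta\le R^2,\ \eta'\le c,\ |v|^2\le\eta(0^-)\},
\]
with the derivative taken in distributions. Given $\eta'\le c$, the last condition says that $|v|^2\le\eta(s)-cs$ almost everywhere. So $X$ is a closed convex subset of $V'\times L^1(-1,0)$. It is compact by Helly's theorem. Thus $X$ is an ANR and all its closed subsets are admissible.

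Consider the pairs $(u,E)$ in which $u:\R^+\to H_R$ is continuous and is a Leray--Hopf solution on $(0,\infty)$, and $E:(-1,\infty)\to[0,R^2]$ satisfies
\begin{equation}\label{eq:E}
E'\le c\quad\text{on }(-1,\infty),\qquad E=|u|^2\quad\text{a.e. on }(0,\infty).
\end{equation}
Let $\cR_\infty$ be the set of the curves $t\mapsto(u(t),E(t+\cdot))$. They are continuous. They lie in $X$, because $|u(t)|^2\le E(t^+)\le E(t^-)$ by weak continuity and \eqref{eq:E}. Define $\cR_n$ in the same way, with $u$ a solution of
\begin{equation}\label{eq:Gal}
u'+\nu Au+\Pi_n\sB(\Pi_nu,\Pi_nu)=\Pi_nf.
\end{equation}
This is the $n$th Galerkin system for $\Pi_nu$, together with linear decay of the remaining modes.

\begin{lemma}\label{lem:NS}
The $\cR_n$, $n\in\mathbb N\cup\{\infty\}$, form a family which is single-valued for finite $n$, and $\cR_\infty$ satisfies (A$^*$). The semiflows $\cR_\infty$ also form a family in the parameters $(\nu,f)$.
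\end{lemma}

\begin{proof}
For $v\in H_R$, equation \eqref{eq:Gal} has a unique solution with $u(0)=v$. It is strongly continuous and satisfies \eqref{eq:energy} with equality and with $\Pi_nf$ for $f$. So $|u|\le R$ and $(|u|^2)'\le c$. If $(v,\eta)\in X$, the function equal to $\eta$ on $(-1,0)$ and to $|u|^2$ afterwards satisfies \eqref{eq:E}, since it does not jump upwards at $0$. Hence $\cR_n(v,\eta)$ is a single point, and $\cR_n$ satisfies (K1)--(K3).

Take a sequence $(u_j,E_j)$ of solutions of these systems, with convergent parameters and initial states. By the energy inequality, $u_j$ is bounded in $L^2(0,T;V)$, and so $u_j'$ is bounded in $L^{4/3}(0,T;V')$, for every $T$. A subsequence converges in $C([0,T];V')$, strongly in $L^2(0,T;H)$ and weakly in $L^2(0,T;V)$. Then $E_j$ converges in $L^1(-1,T)$, so the curves in $X$ converge locally uniformly. The equation, \eqref{eq:energy} and \eqref{eq:E} pass to the limit. This proves (K4) and (KK4), and it proves (K1) for $\cR_\infty$.

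Property (K2) is clear. For (K3), concatenate two elements of $\cR_\infty$ at time $s>0$. The two functions $E$ agree on $(s-1,s)$, so the glued function satisfies \eqref{eq:E}. The glued velocity is weakly continuous and belongs to $L^2(0,T;V)$, so it solves \eqref{eq:NS} across $s$. The function
\[
E(t)+\int_0^t\big(2\nu\|u\|^2-2(f,u)\big)
\]
is essentially nonincreasing on $(0,s)$ and on $(s,\infty)$, and it has no upward jump at $s$. This gives \eqref{eq:energy}. Finally, Proposition \ref{prop:limit} gives (A$^*$).
\end{proof}

The complete trajectories of $\cR_\infty$ are exactly the curves $(u(t),|u(t+\cdot)|^2)$, where $u$ is a bounded Leray--Hopf solution on $\R$. For a closed set $M\subset H_R$, let $\Inv M$ be the union of the ranges of the Leray--Hopf solutions on $\R$ which stay in $M$. Call $M$ \emph{isolating} if $\Inv M$ lies in its interior in $H_R$. In that case $N_M=\{(v,\eta)\in X:v\in M\}$ is an isolating neighborhood for $\cR_\infty$. The set which it isolates depends only on $\Inv M$, and we define $h(\Inv M)$ to be its index. Morse decompositions of $\mathcal A_w$ are defined as before, using the weak topology.

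\begin{theorem}\label{thm:NS}
Let $M\subset H_R$ be isolating for \eqref{eq:NS}.
\begin{itemize}
\item[i)] If $h(\Inv M)$ is nontrivial, some Leray--Hopf solution on $\R$ stays in $M$.
\item[ii)] $M$ is isolating for all nearby $(\nu,f)$, with the same index.
\item[iii)] For all large $n$, $M\cap\Pi_nH$ is an isolating neighborhood for the $n$th Galerkin system, and its Conley index is $h(\Inv M)$. In particular, $h(\Inv M)$ is the homotopy type of a finite complex and does not depend on $R$ or $c$.
\item[iv)] Every Morse decomposition of $\mathcal A_w$ satisfies $\sum_jp(t,M_j)=1+(1+t)q(t)$, where $q$ is a polynomial with nonnegative integer coefficients.
\item[v)] If $v_0$ is a hyperbolic stationary solution with unstable dimension $k$, then $\{v_0\}=\Inv M_0$ for some isolating $M_0$, and $h(\{v_0\})=S^k$.
\end{itemize}
\end{theorem}

\begin{proof}
Statements i) and ii) follow from Lemma \ref{lem:NS} and Theorem \ref{thm:index}.

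iii) Let $K_n$ be $\Inv N_M$ for $\cR_n$. For large $n$, its index is $h(\Inv M)$ by Theorem \ref{thm:index}, and its velocities lie in $\Int M$ by Lemma \ref{lem:limits}(b). Bounded solutions of \eqref{eq:Gal} on $\R$ lie in $\Pi_nH$ and satisfy $|u|<R$. Hence $M_n'=M\cap\Pi_nH$ is isolating for the Galerkin system.

The map $\kappa(v,\eta)=\Pi_nv$ sends solutions of $\cR_n$ to Galerkin solutions, and $\kappa^{-1}(M_n')$ isolates $K_n$. So the preimage under $\kappa$ of an index pair for the Galerkin system is an index pair for $K_n$. The map $\kappa$ has convex fibers and the continuous section $v\mapsto(v,R^2)$. It is therefore a homotopy equivalence between these pairs. The index of a smooth vector field is represented by a finite complex \cite{CE}.

iv) The Morse sets lift to a Morse decomposition of $\Inv X$. This set has the index pair $(X,\emptyset)$, and $X$ is contractible. Apply Corollary \ref{cor:Morse} and iii).

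v) Fix $r>0$. We claim that there is a closed neighborhood $M_0$ of $v_0$ in $H_R$ with the following property: every solution on $\R$ contained in $M_0$, either Leray--Hopf or Galerkin with $n$ large, satisfies $\sup_t\|u(t)-v_0\|\le r$. Otherwise, after translations, there are such solutions $u_j$ converging uniformly to $v_0$ in $H_R$, with $\|u_j(0)-v_0\|>r$. As in Lemma \ref{lem:NS}, they converge in $L^2_{loc}(\R;H)$ and weakly in $L^2_{loc}(\R;V)$. The energy inequality and the identity $\nu\|v_0\|^2=(f,v_0)$ make the last convergence strong. So, along a subsequence, $u_j(s)\to v_0$ in $V$ at some time $s<0$ from which every $u_j$ satisfies the integrated energy inequality. Weak-strong uniqueness, and continuous dependence in $V$ for strong solutions and their Galerkin approximations, give $u_j(0)\to v_0$ in $V$. This contradiction proves the claim.

The solutions on $\R$ which are bounded in $V$ are the fixed points in $C_b(\R;V)$ of
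\[
\mathcal N_n(u)(t)=\int_{-\infty}^te^{-\nu(t-s)A}\,\Pi_n\big(f-\sB(u(s),u(s))\big)\,ds,\qquad\Pi_\infty=I.
\]
Since $\sB:V\times V\to D(A^{-1/4})$ is bounded, $\mathcal N_n\to\mathcal N_\infty$ in $C^1$ on bounded sets. By hyperbolicity, $I-D\mathcal N_\infty(v_0)$ is invertible. So if $r$ is small, $\mathcal N_n$ has exactly one fixed point $w_n$ within distance $r$ of $v_0$ for all large $n\le\infty$, and $w_n\to w_\infty=v_0$. By translation invariance $w_n$ is constant in time. Hence $M_0$ isolates $\{v_0\}$, and $M_0\cap\Pi_nH$ isolates $\{w_n\}$.

The eigenvalues with $\operatorname{Re}\zeta\ge0$ of the linearization at $w_n$ are the points at which
\[
I+(\zeta+\nu A)^{-1}\Pi_n\big(\sB(w_n,\cdot)+\sB(\cdot,w_n)\big)
\]
is not invertible on the complexification of $V$. These compact perturbations of the identity converge in norm as $n\to\infty$, uniformly in $\operatorname{Re}\zeta\ge0$, and tend to $I$ as $|\zeta|\to\infty$. By the operator form of Rouch\'e's theorem \cite{GS}, $w_n$ is hyperbolic with unstable dimension $k$ for large $n$. Its index is $S^k$, and iii) applies.
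\end{proof}

\section{Conclusions}

The existence of the Conley index for a multivalued semiflow is governed by the topology of its solution sets. Acyclicity is equivalent to the existence of the cohomological index for the semiflow and its products with single-valued ones. On an ANR, acyclicity over $\mathbb Z$ is equivalent in the same sense to the existence of the stable homotopy index. Lower semicontinuity is neither necessary nor sufficient, although the blocks which it provides compute the index whenever (A) holds.

For the unstable homotopy index we have shown that (A$^*$) is sufficient, and that on an ANR it is equivalent to the deformation principle on which the construction rests. We do not claim that it follows from the existence of that index alone.

For the Navier--Stokes equations, the index of an isolated set of Leray--Hopf solutions is determined by finitely many modes, whether or not these solutions are unique. Our proof gives no bound on the number of modes, and it would be useful to find one.

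\end{document}
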